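# A short proof of Harper's bound for low moments of character sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Harper's theorem that character sums and zeta sums typically exhibit better than square-root cancellation. We obtain the full saving, uniformly in the length of the sum and in the exponent. The proof weights each character by the square of its sum. A one-line count shows that, under this weighting, the values at small primes imitate an explicit mixture of independent variables. Optional stopping then separates this mixture from the uniform law. No result on random multiplicative functions or multiplicative chaos is assumed.

## 1. Introduction

Harper [5, Theorem 1] proved that, uniformly for primes $r$, $1\le x\le r$ and $0\le q\le1$,

$$
\frac1{r-1}\sum_{\chi \bmod r}\Big|\sum_{n\le x}\chi(n)\Big|^{2q}\ll\Big(\frac{x}{1+(1-q)\sqrt{\log\log(10L)}}\Big)^q,\qquad L=\min(x,r/x). \tag{1}
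$$

We prove this in the following form. All implied constants in the paper are absolute.

**Theorem.** *Let $f$ be a random completely multiplicative function with $|f|\le1$ such that*

$$
\mathbb E f(m)\overline{f(n)}=\mathbf 1_{m=n}\qquad(m,n<R). \tag{2}
$$

*Let $1\le x\le R$, $L=\min(x,R/x)$ and $S=\sum_{n\le x}f(n)$. Then, for $0\le q\le1$,*

$$
\mathbb E|S|^{2q}\ll\Big(\frac{x}{1+(1-q)\sqrt{\log\log(10L)}}\Big)^q .
$$

There are three main cases.

* A uniformly random character modulo $r$, with $R=r$, gives (1).
* Call $U$ a *Fejér variable* if it has density $(1-\cos u)/(\pi u^2)$, so that $\mathbb Ee^{i\xi U}=(1-|\xi|)_+$. Then $f(n)=n^{iTU}$ satisfies (2) with $R=T$, because $|\log(m/n)|>1/T$ for distinct $m,n<T$. The density of $TU$ is $\gg1/T$ on $[0,T]$. This gives the bound for $\frac1T\int_0^T|\sum_{n\le x}n^{it}|^{2q}dt$ in [5, Theorem 2].
* A Steinhaus random multiplicative function, with $R=x^2$, gives the upper bound in Harper's solution [4] of Helson's conjecture.

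Section 6 adds multiplicative weights such as the Möbius function, which recovers [5, Theorem 3]. For lower bounds, which we do not treat, see [6].

### Previous proofs

Harper's proof of (1) has two parts. The first [5] reduces the problem to a fractional moment of the integral of a random Euler product. It simulates conditioning by a partition of unity, applies smooth number estimates, a sieve and Parseval's identity, and then removes the partition. The second part is the critical multiplicative chaos bound for that moment, imported from [4]. It rests on an approximate Girsanov theorem and a ballot theorem.

The random problem has since been simplified. Soundararajan and Zaman [7] treated a Gaussian model. Gorodetsky and Wong [2] gave a short proof for Steinhaus functions using results on Gaussian multiplicative chaos, without uniformity as $q\to1$. Hamdan [3] gave a short proof of the uniform bound using chaining, Gaussian comparison and a Gaussian ballot theorem.

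The simplest complete route to (1) that I know of is Harper's reduction followed by Hamdan's estimate. Later work on deterministic families, such as [9, 10], also follows Harper's reduction.

### What is new

The bounds are Harper's. The contribution here is a proof that replaces both parts of his argument by four short lemmas.

Let $\mathbb Q$ be the original measure $\mathbb P$ weighted by $|S|^2/x$, and let $J\asymp\log\log L$. We exhibit one statistic $M^*$ with

$$
\mathbb P(M^*>a)\ll e^{-a},\qquad \mathbb Q(M^*\le a)\ll a/\sqrt J\qquad(a\ge1). \tag{3}
$$

The theorem then follows from Hölder's inequality. The sum $S$ enters only through the number of solutions of $um=vn$.

There is no partition of unity, smooth number estimate, sieve, Parseval identity, Euler product integral, chaining, or Gaussian comparison. The one ballot-type estimate needed is proved directly. Apart from basic analysis, including Fourier inversion, we use only three facts:

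* **Mertens' estimates:** $\sum_{p\le z}1/p=\log\log z+O(1)$ and $\sum_{p\le z}(\log p)/p\ll\log z$.
* **Hoeffding's lemma:** if $V$ is real and $|V|\le c$, then $\mathbb Ee^V\le\exp(\mathbb EV+c^2/2)$.
* **Optional stopping:** a martingale has the same mean at every bounded stopping time.

### Credit for ideas

Verreault and Xu [8] use the same kind of weighting for a random matrix analogue. They identify the weighted law of finitely many traces with a mixture of shifted Gaussians and deduce a qualitative $o(1)$ bound. Lemma 1 is an arithmetic counterpart of their identity.

The barrier and the final Hölder decomposition come from [4], the latter in the form used in [7, 3]. Combining band-limited smoothing with Taylor expansion is a standard device, which also underlies [5, Proposition 1]. Optional stopping is a classical approach to moving boundaries, going back to Novikov; see [1].

## 2. Two measures and their models

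By (2) and Hölder's inequality, $\mathbb E|S|^{2q}\ll x^q$. We may therefore assume that $L$ is large and $0<q<1$. We may also assume that $x$ is an integer. Note that (2) forces $|f(n)|=1$ almost surely for $n<R$. Define the probability measure

$$
d\mathbb Q=x^{-1}|S|^2\,d\mathbb P .
$$

We model $f$ under $\mathbb P$ and under $\mathbb Q$ by two random completely multiplicative functions, $g_0$ and $g_1$ respectively. We also write $\mathbb P,\mathbb E$ for probabilities and expectations involving the models.

The values $g_0(p)$ are independent and uniform on the unit circle. For the second model put

$$
g_1(p)=p^{i\tau}w_p,
$$

where $\tau$ and all the $w_p$ are independent, with the following laws.

* $\tau$ has the Cauchy density $\frac1{2\pi}(\frac14+t^2)^{-1}$, so $\mathbb Ee^{i\xi\tau}=e^{-|\xi|/2}$.
* $w_p$ has the Poisson density $(1-1/p)|1-z/\sqrt p|^{-2}$ with respect to the uniform law on $|z|=1$, so $\mathbb Ew_p^k=p^{-|k|/2}$ for $k\in\mathbb Z$.

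**Lemma 1.** *Let $(\mu,g)$ be $(\mathbb P,g_0)$ or $(\mathbb Q,g_1)$. For coprime $u,v$ with $uv\le L^{1/10}$,*

$$
\mathbb E_\mu f(u)\overline{f(v)}=\mathbb E\,g(u)\overline{g(v)}+O(L^{-1/10}).
$$

*Proof.* The first case is immediate from (2). In the second, $ux,vx<R$, so (2) gives

$$
\mathbb E_{\mathbb Q}f(u)\overline{f(v)}=\frac{\#\{m,n\le x:um=vn\}}x=\frac1x\Big\lfloor\frac{x}{\max(u,v)}\Big\rfloor .
$$

On the other hand,

$$
\mathbb E\,g_1(u)\overline{g_1(v)}=\frac{e^{-|\log(u/v)|/2}}{\sqrt{uv}}=\frac1{\max(u,v)}.
$$

These differ by at most $1/x\le 1/L$. ∎

From now on, the only further facts we use about the law of $w_p$ on the circle are

$$
\mathbb Ew_p=p^{-1/2}+O(p^{-3/2}),\qquad \mathbb Ew_p^2=O(1/p). \tag{4}
$$

By independence and Hoeffding's lemma, for any finitely supported complex coefficients $c_p$,

$$
\log\mathbb E\exp\Big(\Re\sum_p\frac{c_p\,g(p)}{\sqrt p}\Big)\le C\sum_p\frac{|c_p|+|c_p|^2}{p}, \tag{5}
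$$

where $C$ is absolute. This holds for $g_0$, and for $g_1$ with $\tau$ fixed. Hence it also holds for $g_1$.

## 3. A statistic that separates the models

Put $J=\lfloor\frac1{13}\log\log L\rfloor$ and $y_j=\exp(e^j)$. Mertens' estimates give

$$
\sum_{p\le y_j}\frac1p=j+O(1),\qquad\sum_{p\le y_j}\frac{\log p}p\ll e^j. \tag{6}
$$

For a function $g$ on the primes, set $Z_0=0$ and

$$
Z_j(g,t)=\Re\sum_{p\le y_j}\frac{g(p)}{p^{1/2+it}}\qquad(j\ge1).
$$

Let $\mathcal I$ be the set of pairs $(j,t)$ with $j\in\{1,\dots,J\}$, $t\in e^{-j}\mathbb Z$ and $|t|\le J$. Define

$$
M(g)=\max_{(j,t)\in\mathcal I}\Big(|Z_j(g,t)|-j-\log j-\log(1+|t|)\Big).
$$

We show that $M(g_0)$ is usually bounded and that $M(g_1)$ rarely is. The reason for the latter is that $Z_j(g_1,\tau)-j$ is essentially a centred random walk.

**Lemma 2.** *For $a\ge0$ we have $\mathbb P(M(g_0)>a)\ll e^{-2a}$.*

*Proof.* By (6),

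$$
\mathbb Ee^{\pm2Z_j(g_0,t)}=\prod_{p\le y_j}\sum_{k\ge0}\frac{p^{-k}}{k!^2}\le\prod_{p\le y_j}e^{1/p}\ll e^j.
$$

Bounding the maximum by a sum, we get

$$
\mathbb Ee^{2M(g_0)}\ll\sum_{j\ge1}\frac{e^{-j}}{j^2}\sum_{t\in e^{-j}\mathbb Z}\frac1{(1+|t|)^2}\ll1.
$$

Now apply Markov's inequality. ∎

**Lemma 3.** *For $a\ge1$ we have $\mathbb P(M(g_1)\le a)\ll a/\sqrt J$.*

*Proof.* We have $\mathbb P(|\tau|>J)\ll1/J$ and $\mathbb E\log(1+|\tau|)\ll1$. So it suffices to fix $\tau\in[-J,J]$ and prove the bound $O(A/\sqrt J)$, where $A=a+\log(1+|\tau|)$. All expectations below are over the $w_p$, and $Z_j(t)$ means $Z_j(g_1,t)$.

Round $\tau$ towards zero to a point $t_j\in e^{-j}\mathbb Z$. Let $\sigma$ be the first $j\in\{1,\dots,J\}$ with

$$
Z_j(t_j)>A+j+\log j,
$$

and put $\sigma=J$ if there is none. This is a stopping time for the filtration generated by $(w_p)_{p\le y_j}$. If $M(g_1)\le a$, then $\sigma=J$.

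Consider the martingale

$$
W_j=Z_j(\tau)-\mathbb EZ_j(\tau)=\sum_{p\le y_j}\eta_p,\qquad \eta_p=\frac{\Re (w_p-\mathbb Ew_p)}{\sqrt p}.
$$

By (4) and (6), $\mathbb EZ_j(\tau)=j+O(1)$ and $\mathbb E\eta_p^2=1/(2p)+O(p^{-2})$. Fix an integer $1\le k\le J$ and put $\rho=\min(\sigma,k)$. We estimate $\mathbb E|W_\rho|$ from both sides.

*Upper bound.* The difference $\Delta_j=Z_j(\tau)-Z_{j-1}(t_{j-1})$ has the form $\Re\sum_{p\le y_j}c_p\,g_1(p)/\sqrt p$ with

$$
|c_p|\ll e^{-j}\log p\le1.
$$

Indeed, a prime occurring in both sums has $|c_p|\le|\tau-t_{j-1}|\log p$. A prime occurring only in the first has $|c_p|=1$ and $\log p\gg e^j$.

Hence $\mathbb Ee^{\Delta_j}\ll1$ by (5) and (6). So $V=\sum_{j\le J}j^{-2}e^{\Delta_j}$ has $\mathbb EV\ll1$. Also $\Delta_j\le2\log j+V$, since $s\le e^s$.

For $1\le j\le\sigma$ we have $Z_{j-1}(t_{j-1})\le A+j+\log j$, and therefore

$$
W_j\le A+3\log j+V+O(1).
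$$

Optional stopping gives $\mathbb EW_\rho=0$. Consequently

$$
\mathbb E|W_\rho|=2\,\mathbb E\max(W_\rho,0)\ll A+\mathbb E\log\rho. \tag{7}
$$

*Lower bound.* Let $\theta=k^{-1/2}$. Since $\eta_p$ is centred, $|\mathbb Ee^{i\theta\eta_p}-1|\le\frac12\mathbb E\eta_p^2\le\frac14$. As $|\eta_p|\le2/\sqrt p$, Taylor expansion gives

$$
\mathbb Ee^{i\theta\eta_p}=\exp\big(-\theta^2/(4p)+O(\theta^2p^{-3/2})\big).
$$

Multiplying over $p\le y_j$, we find

$$
\phi_j:=\mathbb Ee^{i\theta W_j}=\exp\big(-j/(4k)+O(1/k)\big).
$$

Apply optional stopping to the martingale $e^{i\theta W_j}/\phi_j$. Since $\rho\le k$ and $|e^{i\theta W_\rho}-1|\le\theta|W_\rho|$,

$$
1=\mathbb E\frac{e^{i\theta W_\rho}}{\phi_\rho}=\mathbb Ee^{\rho/(4k)}+O\Big(\frac{1+\mathbb E|W_\rho|}{\sqrt k}\Big).
$$

But $\mathbb Ee^{\rho/(4k)}\ge1+\frac14\mathbb P(\sigma\ge k)$. Together with (7), this yields

$$
\mathbb P(\sigma\ge k)\ll\frac{A+\mathbb E\log\min(\sigma,k)}{\sqrt k}\qquad(1\le k\le J). \tag{8}
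$$

*Conclusion.* We use (8) twice. First,

$$
\mathbb E\log\sigma\le\sum_{k\le J}\frac{\mathbb P(\sigma\ge k)}k\ll\sum_{k\ge1}\frac{A+\log k}{k^{3/2}}\ll A.
$$

Then (8) with $k=J$ gives $\mathbb P(\sigma=J)\ll A/\sqrt J$. ∎

## 4. From the models to $f$

The statistic $M$ depends on few prime sums, compared with the number of moments that Lemma 1 supplies. This is enough to transfer its distribution.

**Lemma 4.** *Let $(\mu,g)$ be $(\mathbb P,g_0)$ or $(\mathbb Q,g_1)$, and let $0\le a\le J$. Then*

$$
\begin{aligned}
\mu(M(f)\le a)&\le\mathbb P(M(g)\le a+2)+O(e^{-J}),\\
\mathbb P(M(g)\le a)&\le\mu(M(f)\le a+2)+O(e^{-J}).
\end{aligned}
$$

*Proof.* Let $X(\cdot)=(Z_j(\cdot,t))_{(j,t)\in\mathcal I}$. This is a vector of dimension $D\le e^{2J}$. Put $H=e^{3J}$ and $K=2\lceil e^{11J}\rceil$.

We first compare characteristic functions. For $\xi\in[-H,H]^D$, write

$$
Y(f)=\xi\cdot X(f)=\Re\sum_{p\le y_J}\frac{c_pf(p)}{\sqrt p},\qquad|c_p|\le DH\le e^{5J}.
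$$

For $k\le K$, expand $Y(f)^k$ and cancel common factors using $|f(p)|=1$. The result is a linear combination of terms $f(u)\overline{f(v)}$ with $u,v$ coprime. Both $uv$ and the sum of the absolute values of the coefficients are at most

$$
(e^{5J}y_J)^K=\exp(O(e^{12J}))=L^{o(1)},
$$

because $\log L\ge e^{13J}$. The same expansion holds for $g$. So, for large $L$, Lemma 1 gives

$$
|\mathbb E_\mu Y(f)^k-\mathbb EY(g)^k|\le L^{-1/20}\qquad(0\le k\le K).
$$

Since $K$ is even, every real $s$ satisfies

$$
\Big|e^{is}-\sum_{k<K}\frac{(is)^k}{k!}\Big|\le\frac{s^K}{K!}\le2^{-K}\cosh(2s).
$$

Also $\mathbb E\cosh(2Y(g))\le\exp(O(Je^{10J}))$ by (5) and (6). Hence, for large $L$,

$$
|\mathbb E_\mu e^{iY(f)}-\mathbb Ee^{iY(g)}|\le eL^{-1/20}+\frac{2\,\mathbb EY(g)^K}{K!}\le e^{-K/2}. \tag{9}
$$

Now let $N=(U_1,\dots,U_D)/H$, where the $U_i$ are Fejér variables independent of each other and of everything else. The characteristic function of $N$ vanishes outside $[-H,H]^D$. By Fourier inversion and (9), the densities of $X(f)+N$ and $X(g)+N$ differ everywhere by at most $H^De^{-K/2}$.

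The condition $M\le a$ says that $X$ lies in the box $B_a$ centred at $0$ with half-sides $a+j+\log j+\log(1+|t|)$. The box $B_{a+1}$ has volume at most $(6J)^D$. So the probabilities that $X(f)+N$ and $X(g)+N$ lie in $B_{a+1}$ differ by at most

$$
(6JH)^De^{-K/2}=\exp\big(O(Je^{2J})-K/2\big)\le e^{-J}.
$$

Finally, $\|N\|_\infty\le1$ except with probability $O(D/H)=O(e^{-J})$. When $\|N\|_\infty\le1$,

$$
X\in B_a\ \Longrightarrow\ X+N\in B_{a+1}\ \Longrightarrow\ X\in B_{a+2}.
$$

Both inequalities follow. ∎

## 5. Proof of the theorem

Put $M^*=\min(M(f),\sqrt J)$. For $1\le a<\sqrt J$, Lemmas 2, 3 and 4 give

$$
\mathbb P(M^*>a)\ll e^{-2a}+e^{-J},\qquad\mathbb Q(M^*\le a)\ll a/\sqrt J+e^{-J}.
$$

This proves (3) in that range. For $a\ge\sqrt J$, (3) is trivial.

Let $\delta=1-q$. Partition the probability space into the events

$$
\Omega_0=\{M^*\le1/\delta\},\qquad\Omega_k=\{k/\delta<M^*\le(k+1)/\delta\}\quad(k\ge1).
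$$

By (3), for all $k\ge0$,

$$
\mathbb P(\Omega_k)\ll e^{-k/\delta},\qquad \mathbb E|S|^2\mathbf 1_{\Omega_k}=x\,\mathbb Q(\Omega_k)\ll\frac{(k+1)x}{\delta\sqrt J}.
$$

Hölder's inequality on each $\Omega_k$ gives

$$
\mathbb E|S|^{2q}\le\sum_{k\ge0}\big(\mathbb E|S|^2\mathbf 1_{\Omega_k}\big)^q\,\mathbb P(\Omega_k)^{\delta}\ll\Big(\frac{x}{\delta\sqrt J}\Big)^q\sum_{k\ge0}(k+1)e^{-k}\ll\Big(\frac{x}{\delta\sqrt J}\Big)^q .
$$

Use this bound when $\delta\sqrt J\ge1$, and the bound $\mathbb E|S|^{2q}\le x^q$ otherwise. Since $J\asymp\log\log(10L)$, the theorem follows, and with it (1). ∎

## 6. Multiplicative weights

This section is not needed for (1). It shows that multiplicative weights require only a change in the law of $w_p$.

**Proposition.** *The theorem also holds for $S=\sum_{n\le x}h(n)f(n)$, uniformly over multiplicative $h$ with $|h|\le1$ and $|h(p)|=1$ for all primes $p$.*

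*Proof.* Multiplying $f$ by a fixed unimodular completely multiplicative function preserves (2). So we may assume that $h(p)=1$ for all $p$.

Put $d\mathbb Q=|S|^2d\mathbb P/\mathbb E|S|^2$. Then $\mathbb E|S|^2\mathbf 1_\Omega\le x\,\mathbb Q(\Omega)$ for every event $\Omega$, which is all that Section 5 needs. Give $w_p$ the density

$$
\frac1{\nu_p}\Big|\sum_{k\ge0}\frac{h(p^k)z^k}{p^{k/2}}\Big|^2,\qquad \nu_p=\sum_{k\ge0}\frac{|h(p^k)|^2}{p^k}.
$$

Then

$$
\mathbb Ew_p^\ell=\frac{p^{-\ell/2}}{\nu_p}\sum_{k\ge0}\frac{h(p^k)\overline{h(p^{k+\ell})}}{p^k}\qquad(\ell\ge0), \tag{10}
$$

so (4) holds. It remains only to check Lemma 1 for $(\mathbb Q,g_1)$.

Let $u,v$ be as in that lemma and put $x'=x/\max(u,v)$. By (2),

$$
\mathbb E|S|^2f(u)\overline{f(v)}=\sum_{n\le x'}h(vn)\overline{h(un)}.
$$

Write $e_p(n)$ for the exponent of $p$ in $n$. Set $\lambda_p(-1)=0$ and

$$
\lambda_p(k)=h(p^{k+e_p(v)})\overline{h(p^{k+e_p(u)})}\quad(k\ge0),\qquad
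G(d)=\prod_p\big(\lambda_p(e_p(d))-\lambda_p(e_p(d)-1)\big).
$$

Telescoping gives $h(vn)\overline{h(un)}=\sum_{d\mid n}G(d)$. We have $|\lambda_p|\le1$, and $\lambda_p(0)=\lambda_p(1)=1$ when $p\nmid uv$. Hence

$$
\sum_d\frac{|G(d)|}{d^{3/4}}\ll\prod_{p\mid uv}\Big(1+\frac2{p^{3/4}-1}\Big)\ll uv.
$$

Since $\lfloor s\rfloor=s+O(s^{3/4})$ for all $s>0$,

$$
\mathbb E|S|^2f(u)\overline{f(v)}=\sum_dG(d)\Big\lfloor\frac {x'}d\Big\rfloor
=x'\prod_p\bigg(\Big(1-\frac1p\Big)\sum_{k\ge0}\frac{\lambda_p(k)}{p^k}\bigg)+O(uv\,x^{3/4}).
$$

By (10) and the identity $\mathbb E(u/v)^{i\tau}=\sqrt{uv}/\max(u,v)$, the main term equals

$$
C_h\,x\,\mathbb E\,g_1(u)\overline{g_1(v)},\qquad C_h=\prod_p(1-1/p)\nu_p\in[6/\pi^2,1].
$$

Dividing by the case $u=v=1$ gives Lemma 1, with error $O(uv\,x^{-1/4})=O(L^{-1/10})$. Sections 3–5 now apply. ∎
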